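# Polynomial-Time Pattern Matching in Fully Compressed Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Mazurkiewicz trace is a string in which prescribed pairs of letters commute. Fully compressed pattern matching for traces asks whether one trace is a factor of another when both are given by straight-line programs. Haubold, Lohrey, and Mathissen [DLT'10 & IJAC'12] solved a restricted case, in which every letter of the text also appears in the pattern, and left the general case open.

We give a deterministic polynomial-time algorithm for the general problem, even when the alphabet and the commutation relation are part of the input. The algorithm first reduces the occurrences of each connected component of the pattern to a list of representatives with a short recursive description. It then finds compatible representatives for all components by reachability in a compressed graph. In contrast, counting the occurrences is #P-hard already without compression.

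## 1 Introduction

A *dependence alphabet* is a finite set $\Sigma$ with a reflexive and symmetric relation $D$. Two strings are *equivalent*, written $U\equiv V$, if one can be turned into the other by repeatedly swapping adjacent letters $a,b$ with $(a,b)\notin D$. The equivalence classes are called *traces*. They model executions of concurrent systems, and they are the normal forms of right-angled Artin groups [DR95, LS07]. A pattern $P$ is a *factor* of a text $T$ if $T\equiv UPV$ for some strings $U$ and $V$.

For explicit strings over a fixed alphabet, the factor relation can be tested in linear time [LWZ90]. In the *fully compressed* setting, $P$ and $T$ are given by straight-line programs (SLPs) and may be exponentially long. If no letters commute, polynomial-time algorithms are classical [KRS97, Lif07, Jeż15]. Genest and Muscholl [GM08] studied a related problem for hierarchical message sequence charts.

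The closest earlier work is that of Haubold, Lohrey, and Mathissen [HLM12]. They gave a polynomial-time algorithm for compressed traces over a fixed alphabet, provided that $P$ and $T$ contain the same letters, and applied it to conjugacy problems and outer automorphism groups. They left open the complexity of the unrestricted problem. To our knowledge, it has remained open.

The difficulty comes from the letters missing from the pattern. Suppose that $a$ and $b$ commute and that $c$ commutes with neither. Then $ab$ is a factor of $cab$ but not of $acb$, although the two texts coincide once $c$ is erased. In general, the pattern splits into mutually commuting components, each with up to exponentially many occurrences. One occurrence of each must be chosen so that no chain of dependent letters leads from one to another. The chosen occurrences may be far apart in $T$.

**Our result.** We remove the restriction on the pattern and also allow the alphabet to vary.

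**Theorem 1.1.** *Given a dependence alphabet $(\Sigma,D)$ and SLPs for strings $P,T\in\Sigma^+$, one can decide in deterministic polynomial time whether $P$ is a factor of $T$. If it is, one can also compute an occurrence, described by its first position of each letter.*

We have not tried to optimize the degree of the polynomial.

**Geodesics in right-angled Artin groups.** Fix the group $\langle\Sigma\mid ab=ba\text{ for }(a,b)\notin D\rangle$, and write $|v|$ for word length. The geodesic words of an element form a single trace over $\Sigma^{\pm1}$. An SLP for one of them can be computed in polynomial time from any SLP for the element [LS07]. Theorem 1.1 therefore has the following consequence.

**Corollary 1.2.** *In every fixed right-angled Artin group, given SLPs for elements $u$ and $v$, one can decide in polynomial time whether $v=xuy$ for some $x,y$ with $|v|=|x|+|u|+|y|$.*

**Counting occurrences.** For ordinary strings, fully compressed pattern matching also yields the number of occurrences [Lif07]. This is unlikely to extend to our setting.

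**Proposition 1.3.** *If the dependence alphabet is part of the input, counting the occurrences of $P$ in $T$ is #P-hard, even for explicit strings.*

## 2 Preliminaries

**Strings and traces.** Positions of a string $W$ are numbered from $0$. We write $|W|_a$ for the number of letters $a$ in $W$. For $K\subseteq\Sigma$, the projection $\pi_K(W)$ erases all letters outside $K$, and we abbreviate $\pi_{\{a,b\}}$ to $\pi_{ab}$. Letters $a,b$ are *dependent* if $(a,b)\in D$.

For positions $p,q$ of $W$, we write $p\lessdot q$ if $p<q$ and the letters $W[p],W[q]$ are dependent. The transitive closure of $\lessdot$ is denoted by $\prec$, and its reflexive version by $\preceq$. A set $O$ of positions is *convex* if $p\prec q\prec r$ and $p,r\in O$ imply $q\in O$. Two sets are *incomparable* if no element of either is related by $\preceq$ to an element of the other.

An *occurrence* of $P$ in $W$ is a convex set whose letters, read from left to right, form a string equivalent to $P$. Chains only move to the right. Hence a set contained in a fragment of $W$ is an occurrence in that fragment if and only if it is one in $W$. We use two standard facts [DR95].

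**Fact 2.1.** *We have $U\equiv V$ if and only if $\pi_{ab}(U)=\pi_{ab}(V)$ for all $(a,b)\in D$.*

**Fact 2.2.** *The string $P$ is a factor of $W$ if and only if it has an occurrence in $W$.*

**Straight-line programs.** An SLP is an acyclic grammar in which every nonterminal $X$ has exactly one rule, either $X\to a$ or $X\to YZ$. We identify a nonterminal with the string it generates. All positions are written in binary.

By standard traversals of the grammar, the following take polynomial time: constructing an SLP for a projection, counting the letters $a$ before a given position, and locating the $i$th letter $a$. We also need one result on ordinary strings. To avoid confusion with traces, we call a fragment equal to $U$ a *match* of $U$.

**Fact 2.3.** *Given SLPs for $U$ and $W$ and a position $z$ of $W$, the starting positions of the matches of $U$ that cover $z$ form an arithmetic progression, which can be computed in polynomial time.*

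These matches lie in a fragment of length less than $2|U|$, so this is a single internal pattern matching query on the text $UW$. Duyster and Kociumaka [DK25] answer such queries in logarithmic time on a recompression grammar, which can be built from an SLP in polynomial time [I17]. Polynomial time also follows from [Lif07].

**Components.** Let $K_1,\ldots,K_m$ be the connected components of the graph that $D$ induces on the letters of $P$, and let $P_j=\pi_{K_j}(P)$.

**Lemma 2.4.** *The occurrences of $P$ are exactly the unions $O_1\cup\cdots\cup O_m$ in which each $O_j$ is an occurrence of $P_j$ and the sets $O_j$ are pairwise incomparable.*

*Proof.* Let $O$ be an occurrence of $P$, and let $O_j$ consist of its positions with letters in $K_j$. By convexity, a $\lessdot$-chain between two elements of $O$ stays in $O$. Consecutive letters on it are dependent, so it stays in a single set $O_j$. Hence the sets $O_j$ are convex and pairwise incomparable.

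Conversely, a union of pairwise incomparable convex sets is convex. In both directions, the required equivalences of strings follow from Fact 2.1. ∎

## 3 Occurrences of connected patterns

Throughout this section, $Q$ is a nonempty string whose set of letters $K$ is connected under $D$, and $W$ is any string. A position of $W$ is *foreign* if its letter is outside $K$. For a set $O$ of positions, $f_a(O)$ and $\ell_a(O)$ denote its first and last position with letter $a$.

**Definition 3.1.** An *alignment* of $Q$ in $W$ is a set $O$ of non-foreign positions such that:

- **(A1)** For all dependent $a,b\in K$, including $a=b$, the positions of $O$ with letters $a$ or $b$ form a match of $\pi_{ab}(Q)$ in $\pi_{ab}(W)$.
- **(A2)** For every $a\in K$, no foreign position between $f_a(O)$ and $\ell_a(O)$ has a letter dependent on $a$.

Convexity and Fact 2.1 show that every occurrence is an alignment. Conversely, by Fact 2.1, every convex alignment is an occurrence.

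**Lemma 3.2.** *The alignments are linearly ordered so that $O<O'$ implies $f_a(O)<f_a(O')$ and $\ell_a(O)<\ell_a(O')$ for all $a\in K$. Any one of the values $f_a(O),\ell_a(O)$ determines all the others, and they can be computed from it in polynomial time.*

*Proof.* For dependent $a,b\in K$, the first and last $a$ and the first and last $b$ have fixed offsets in every match of $\pi_{ab}(Q)$. All four are therefore strictly increasing, efficiently invertible functions of the start of the match. The claims propagate along a spanning tree of $K$. ∎

Define $\operatorname{pred}(O)=\{q\notin O: q\lessdot p\text{ for some }p\in O\}$. For $a\in K$, let $D_a$ consist of $a$ and all letters outside $K$ that are dependent on $a$.

**Lemma 3.3.** *Let $O$ be an alignment. Then $q\in\operatorname{pred}(O)$ if and only if $q<f_a(O)$ and $W[q]\in D_a$ for some $a\in K$. In particular, $O\le O'$ implies $\operatorname{pred}(O)\subseteq\operatorname{pred}(O')$.*

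*Proof.* Any such $q$ lies outside $O$ and satisfies $q\lessdot f_a(O)$. Conversely, let $q\notin O$ and $q\lessdot p\in O$, with $W[q]=b$ and $W[p]=a$. If $b\in K$, then $q$ lies before the match given by (A1), so $q<f_b(O)$. If $b\notin K$, then $q<f_a(O)$ by (A2). ∎

A *transversal* is a set $z=\{z_a:a\in K\}$ of positions with $W[z_a]=a$. Although an alignment may be exponentially large, any transversal inside it determines how it interacts with the foreign positions.

**Lemma 3.4.** *Let $O$ be an alignment containing a transversal $z$.*

1. *A foreign position $q$ satisfies $q\prec p$ for some $p\in O$ if and only if $q\prec z_a$ for some $a\in K$. The same holds with the order reversed.*
2. *The alignment $O$ is convex if and only if no foreign position $q$ satisfies $z_a\prec q\prec z_b$ for some $a,b\in K$.*

*Proof.* (1) Follow a chain from $q$ until it first enters $O$. The preceding position $q'$ belongs to $\operatorname{pred}(O)$. By Lemma 3.3, we have $q\preceq q'\prec f_a(O)\preceq z_a$ for some $a$. The converse is trivial, and the reversed statement is symmetric.

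(2) Such a position $q$ clearly violates convexity. Now suppose that $O$ is not convex. Then there is a chain $q_0\lessdot\cdots\lessdot q_h$ with $h\ge2$ whose endpoints are in $O$ and whose other positions are not.

Call a position with letter $b\in K$ *late* if it exceeds $\ell_b(O)$. Assume that the chain has no foreign position. By (A1), $q_1$ is late. Also by (A1), if $q_i$ is late, then so is $q_{i+1}$. Thus $q_h$ is late, contradicting $q_h\in O$. The chain therefore contains a foreign position, to which we apply (1) in both directions. ∎

We define *twins* by the smallest equivalence relation on occurrences that relates any two occurrences containing a common transversal. Twins in a fragment of $W$ remain twins in $W$. Lemma 3.4(1) gives the following.

**Corollary 3.5.** *If an occurrence is incomparable with a set of foreign positions, then so is each of its twins.*

## 4 The algorithm: Overview

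By Lemma 2.4 and Corollary 3.5, we may replace the occurrence of any component by a twin. The algorithm has three ingredients.

1. We describe exponentially large directed graphs along the SLP of $T$ and solve reachability in them. One such graph captures the order $\prec$ (Section 5).
2. For every component $P_j$, we construct a sorted list that contains a twin of each of its occurrences. The list may be exponentially long, but every rule of the SLP contributes at most $|K_j|^2$ new entries (Section 6).
3. We express the choice of pairwise incomparable entries, one per list, as reachability in a graph of the above kind (Section 7).

The second step combines arithmetic progressions of matches in two-letter projections, following [HLM12] and ultimately [LWZ90]. The third adapts the idea behind the detection of conjunctive predicates in distributed computations [GW94, MG05]: a candidate that precedes another current candidate can be discarded.

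## 5 Solving reachability in compressed graphs

Fix an SLP and a finite set $\Lambda$ of labels. Suppose that each nonterminal $X$ comes with an explicit list $E_X$ of directed edges on the vertex set $\Lambda\times\{0,\ldots,|X|\}$. For a rule $X\to a$, the graph $G_X$ has edge set $E_X$. For a rule $X\to YZ$, it is the union of $E_X$, $G_Y$, and a copy of $G_Z$ with all indices increased by $|Y|$.

The next lemma uses the bottom-up method for hierarchical graphs of Lengauer and Wanke [LW88]. Our edges may end deep inside a subgraph, so we first have to identify small interfaces.

**Lemma 5.1.** *Given a nonterminal $S$ and two vertices of $G_S$, one can decide whether the second is reachable from the first in time polynomial in the size of the SLP, $|\Lambda|$, and $\sum_X|E_X|$.*

*Proof.* We assign to each nonterminal $X$ a set $I_X$ of indices, called *pins*. Initially, $I_X$ contains $0$, $|X|$, and the indices of all endpoints in $E_X$. The set $I_S$ also contains the two query indices.

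We process the rules top-down. For a rule $X\to YZ$ and a pin $i\in I_X$, we add $i$ to $I_Y$ if $i<|Y|$, and we add $i-|Y|$ to $I_Z$ if $i>|Y|$. Each initial pin travels along a single path of the acyclic grammar, so it contributes at most one pin to each nonterminal. All sets $I_X$ thus have polynomial size.

Next, we compute bottom-up the reachability relation $R_X$ of $G_X$ restricted to $\Lambda\times I_X$. For a rule $X\to a$, the graph is explicit. For $X\to YZ$, we take the reflexive and transitive closure of the union of $E_X$, $R_Y$, and the shifted $R_Z$, and restrict it to $\Lambda\times I_X$.

To see that this is correct, split a path between pins of $X$ into edges of $E_X$ and maximal subpaths inside one of the two subgraphs. Each endpoint of such a subpath is an endpoint of the whole path, an endpoint of an edge of $E_X$, or a vertex with index $|Y|$. In every case, its index is a pin of that subgraph. The subpath is therefore represented in $R_Y$ or $R_Z$. ∎

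For $\Lambda\supseteq\Sigma$, the *wire graph* of a string $W$ has the following edges for every position $i$:

$$(\lambda,i+1)\to(\lambda,i)\quad\text{for all }\lambda\in\Lambda,$$

$$(W[i],i+1)\to(d,i)\quad\text{for all letters }d\text{ dependent on }W[i].$$

It has the form required by Lemma 5.1, with edges attached only to the rules $X\to a$.

**Observation 5.2.** *Let $d\in\Sigma$, and let $p$ be a position. In the wire graph, $(W[p],p+1)$ is reachable from $(d,i)$ if and only if $p\preceq q$ for some position $q<i$ with letter $d$.*

*Proof.* A path moves to the left. It can change its label only at a position that carries the current label, and only to a dependent letter. The positions of these changes, followed by $p$, form a descending $\lessdot$-chain whose first letter is $d$. Conversely, every such chain can be followed by a path. ∎

For an alignment $O$ of a connected pattern with letters $K$, define two sets of vertices:

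$$\operatorname{Past}(O)=\{(d,f_a(O)):a\in K,\ d\in D_a\},\qquad \operatorname{Hit}(O)=\{(a,f_a(O)+1):a\in K\}.$$

**Corollary 5.3.** *Let $O$ and $O'$ be alignments of connected patterns, possibly different ones. The wire graph has a path from $\operatorname{Past}(O)$ to $\operatorname{Hit}(O')$ if and only if $p\preceq q$ for some $p\in O'$ and $q\in\operatorname{pred}(O)$. In particular, convexity of an alignment can be tested in polynomial time.*

*Proof.* We may always replace $p$ by the first position of $O'$ with the same letter. The first claim then follows from Lemma 3.3 and Observation 5.2. For $O'=O$, the condition says exactly that $O$ is not convex, and Lemma 5.1 tests it. ∎

## 6 Constructing the representatives

In this section, $Q$ is again a connected pattern with set of letters $K$. All strings are given by SLPs.

**Lemma 6.1.** *Given a transversal $z$ in $W$, one can find in polynomial time an occurrence of $Q$ containing $z$, or report that none exists.*

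*Proof.* By Lemma 3.4(2), either all alignments containing $z$ are convex or none is. It thus suffices to find one such alignment and test it using Corollary 5.3.

We describe an alignment by unknowns $n_a$, where $n_a$ is the number of letters $a$ before $f_a(O)$. Its positions with letter $a$ are then the next $|Q|_a$ such positions of $W$. Containing $z_a$ restricts $n_a$ to an interval. Given this, (A2) says that these positions lie between the nearest foreign positions on either side of $z_a$ whose letters depend on $a$. We use the ends of $W$ if there are no such positions. This is another computable interval constraint on $n_a$.

It remains to express (A1) for distinct dependent letters $a,b\in K$. The match of $\pi_{ab}(Q)$ must cover the image of $z_a$ in $\pi_{ab}(W)$. By Fact 2.3, its possible starts are $s+t\Delta$ for $0\le t<L$. If $L=0$, there is no solution.

If $L\ge2$, consecutive matches overlap, so the letters between consecutive starts always spell the length-$\Delta$ prefix of $\pi_{ab}(Q)$. The condition is therefore equivalent to

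$$n_a=\alpha+\beta\,t_{ab},\qquad n_b=\alpha'+\beta'\,t_{ab},\qquad 0\le t_{ab}<L,$$

with a new integer unknown $t_{ab}$ and computable coefficients. Both $\beta$ and $\beta'$ are positive, because distinct matches differ in their first $a$ and in their first $b$. If $L=1$, we use the same form with $\beta=\beta'=1$.

Since $K$ is connected and all slopes are nonzero, one unknown $n_a$ determines all the others through the equations. The integer solutions of the equations thus form an empty set or a set $v+\mathbb Zw$, where possibly $w=0$. This set can be computed in polynomial time [KB79]. The inequalities cut out an interval of the single remaining parameter, from which we pick any value. ∎

An occurrence in a string $YZ$ is *crossing* if it has positions in both $Y$ and $Z$.

**Lemma 6.2.** *One can compute in polynomial time at most $|K|^2$ transversals in $YZ$ such that every crossing occurrence of $Q$ contains one of them.*

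*Proof.* Let $O$ be crossing. Because $K$ is connected, there are $p,q\in O$ with $p\lessdot q$, where $p$ lies in $Y$ and $q$ lies in $Z$. Let $a$ be the letter at $p$. The last position $p'$ of $Y$ with letter $a$ satisfies $p\preceq p'\prec q$, so $p'\in O$.

It therefore suffices, for each $a\in K$ occurring in $Y$, to handle the occurrences that contain the last $a$ of $Y$. Call this position $z_a$, and root a spanning tree of $K$ at $a$. For every tree edge from a parent $b$ to a child $c$, let $z_c$ be the first position with letter $c$ after $z_b$, provided that $z_b$ is defined and such a position exists. If all these positions are defined, we output the transversal that they form.

Consider an occurrence $O\ni z_a$ that has not been handled. There is a tree edge $(b,c)$ such that $z_b\in O$, whereas $z_c$ is undefined or outside $O$. By (A1), $O$ has no letter $c$ after $z_b$. It does contain a letter $c$, so (A1) also shows that $\ell_c(O)$ is the last position with letter $c$ before $z_b$.

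By Lemma 3.2, this value determines $O$. For each tree edge, we run the computation of that lemma and output the resulting transversal of first positions, unless the computation fails. In total, each root $a$ contributes at most $|K|$ transversals. ∎

We now define a list $\mathcal F(X)$ of occurrences of $Q$ in every nonterminal $X$ of the SLP for $T$. For a rule $X\to a$, the list contains the unique occurrence if $Q=a$, and it is empty otherwise.

For a rule $X\to YZ$, we apply Lemma 6.1 to each transversal of Lemma 6.2. Let $\mathcal C(X)$ be the sorted list of the distinct crossing occurrences obtained. The list $\mathcal F(X)$ is the concatenation of $\mathcal F(Y)$, $\mathcal C(X)$, and $\mathcal F(Z)$ shifted by $|Y|$.

**Lemma 6.3.** *The list $\mathcal F(X)$ is strictly increasing and contains a twin of every occurrence of $Q$ in $X$. All lists $\mathcal C(X)$, and the first and last entries of all nonempty lists $\mathcal F(X)$, can be computed in polynomial time.*

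*Proof.* We use induction on $X\to YZ$. By Lemma 3.2, occurrences inside $Y$ are smaller than all other occurrences, and those inside $Z$ are larger than all others. Hence the list is increasing.

An occurrence inside $Y$ or $Z$ has a twin in the list by the inductive hypothesis. A crossing occurrence contains one of the transversals, so it is a twin of the occurrence returned for that transversal. The latter either belongs to $\mathcal C(X)$ or lies inside $Y$ or $Z$, where the inductive hypothesis applies again.

The lists $\mathcal C(X)$ are computed directly, and the first and last entries are propagated bottom-up. ∎

## 7 Combining the components

Let $\mathcal F_j$ be the list of Lemma 6.3 for the component $P_j$ and the whole text $T$. If some list is empty, then $P$ is not a factor of $T$. We henceforth assume that all lists are nonempty.

Choose a letter $a_j\in K_j$ for each $j$, and let $\Lambda$ be the disjoint union of $\Sigma$ and $\{1,\ldots,m\}$. We represent $O\in\mathcal F_j$ by the vertex $v(O)=(j,f_{a_j}(O))$. The graph $G$ consists of the wire graph of $T$ and two further kinds of edges:

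- from $v(O)$ to every vertex of $\operatorname{Past}(O)$, for each entry $O$ of each list;
- from every vertex of $\operatorname{Hit}(O)$ to $v(O')$, whenever $O'$ immediately follows $O$ in its list.

The *sources* are the vertices $v(O)$ of the first entries of the lists. The *targets* are the vertices in $\operatorname{Hit}(O)$ for the last entries. Informally, reaching $\operatorname{Hit}(O)$ rules out $O$ and makes the next entry a candidate.

**Lemma 7.1.** *The pattern $P$ is a factor of $T$ if and only if no target is reachable from a source. In that case, let $O_j$ be the last entry of $\mathcal F_j$ whose vertex is reachable from a source. Then $O_1\cup\cdots\cup O_m$ is an occurrence of $P$.*

*Proof.* First, suppose that no target is reachable. Assume that $p\prec r$ for some $p\in O_i$ and $r\in O_j$ with $i\ne j$. A chain from $p$ to $r$ enters $O_j$ from outside, so $p\preceq q$ for some $q\in\operatorname{pred}(O_j)$.

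By Corollary 5.3, a vertex of $\operatorname{Hit}(O_i)$ is reachable from $v(O_j)$. It is either a target or has an edge to the vertex of the entry following $O_i$. Both cases are contradictory. Hence the sets $O_j$ are pairwise incomparable, and their union is an occurrence by Lemma 2.4.

Conversely, suppose that $P$ is a factor of $T$. Lemma 2.4 gives pairwise incomparable occurrences of the components. Replacing them by twins one at a time, using Lemma 6.3 and Corollary 3.5, we obtain pairwise incomparable entries $O_j^*\in\mathcal F_j$.

Let $R$ consist of the following vertices, for all $j$:

- the vertices $(j,i)$ with $i\le f_{a_j}(O_j^*)$;
- the vertices reachable in the wire graph from $\operatorname{Past}(O)$, where $O\in\mathcal F_j$ and $O\le O_j^*$.

The set $R$ contains the sources. It is closed under wire edges and under edges of the first kind.

We claim that $R$ is disjoint from $\operatorname{Hit}(O')$ for every $O'\in\mathcal F_i$ with $O'\ge O_i^*$. Otherwise, Corollary 5.3 and Lemma 3.3 give an index $j$ and positions $p\in O'$ and $q\in\operatorname{pred}(O_j^*)$ with $p\preceq q$. Put $a=T[p]$. By Lemma 3.2,

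$$f_a(O_i^*)\preceq p\preceq q\prec r\qquad\text{for some }r\in O_j^*.$$

For $i\ne j$, this contradicts incomparability. For $i=j$, it contradicts convexity, because $q\notin O_j^*$.

The claim shows that $R$ is also closed under edges of the second kind and contains no target. Hence no target is reachable. ∎

*Proof of Theorem 1.1.* It remains to describe $G$ as required by Lemma 5.1. For a nonterminal $X$, let $G_X$ be the graph defined as above from the string $X$ and the lists $\mathcal F_j(X)$. For rules $X\to a$, it is given explicitly.

For a rule $X\to YZ$, the graph $G_X$ contains $G_Y$ and the shifted $G_Z$. Its remaining edges arise from two sources:

- edges of the first kind come from entries of the lists $\mathcal C_j(X)$;
- edges of the second kind come from consecutive entries that are neither both in $\mathcal F_j(Y)$ nor both in $\mathcal F_j(Z)$.

The entries involved belong to $\mathcal C_j(X)$, or are the last entry of $\mathcal F_j(Y)$, or are the first entry of $\mathcal F_j(Z)$. By Lemma 6.3, we can list these edges in polynomial time, and we take them as $E_X$.

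We apply Lemma 5.1 to every pair of a source and a target, and answer according to Lemma 7.1.

To report an occurrence, observe that the reachable vertices with label $j$ form an initial segment of indices, owing to the wire edges. Every other edge into label $j$ ends at the vertex of a list entry, so this segment ends at $v(O_j)$. Binary search with Lemma 5.1 finds its end, and Lemma 3.2 recovers $O_j$. ∎

## 8 Counting occurrences

*Proof of Proposition 1.3.* We reduce from counting the down-sets of a partial order on $\{1,\ldots,m\}$. This is equivalent to counting antichains, which is #P-hard [PB83].

Introduce letters $a_1,\ldots,a_m$. For every pair in which $i$ is strictly below $j$, introduce letters $c_{ij}$ and $d_{ij}$. The only dependent pairs of distinct letters are $\{a_i,c_{ij}\}$, $\{c_{ij},d_{ij}\}$, and $\{d_{ij},a_j\}$. Set

$$P=a_1\cdots a_m,\qquad T=P\cdot\prod_{(i,j)}c_{ij}d_{ij}\cdot P.$$

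The components of $P$ are its single letters. By Lemma 2.4, an occurrence selects one of the two copies of each $a_i$ so that the selected positions are pairwise incomparable.

For $i\ne j$, the only chain from a copy of $a_i$ to a copy of $a_j$ leads from the first $a_i$ through $c_{ij}$ and $d_{ij}$ to the second $a_j$. It exists exactly when $i$ is below $j$. A selection is therefore an occurrence if and only if the indices whose second copy is selected form a down-set. ∎
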